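\documentclass[11pt,reqno]{article}
\usepackage[a4paper,width=16cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\law}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\dw}{d_{\mathrm W}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\bar\Delta}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Sharp Laplace approximation for occupation statistics of branching random walk in all transient dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
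\maketitle

\begin{abstract}
Consider critical nearest-neighbor branching random walk on $\mathbb Z^d$, conditioned to survive to generation $n$. For $d\ge3$, the number of sites holding exactly $j$ particles is to first order a constant multiple of the population size. \citet{PRR} proved that the fluctuations around this value are asymptotically symmetric Laplace when $d\ge7$, and asked for the minimal dimension. We determine the fluctuations for every $d\ge3$. For $d\ge4$, the Laplace limit at scale $\sqrt n$ holds if and only if the offspring law has a finite moment of order $2+2/d$, and its covariance matrix is positive definite. For $d=3$, the scale is $\sqrt{n\log n}$ and the limit is an explicit Laplace law supported on a line. Under moment conditions of order below four, the Wasserstein distance to the limit, jointly with the population size, has exact order $(\log n)^{-1/2}$ for $d=3$, $n^{-1/2}\log n$ for $d=4$, and $n^{-1/2}$ for $d\ge5$. We also find the exact asymptotics of the error in the first order approximation.
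\end{abstract}

\noindent\textbf{Keywords:} Branching random walk; occupation statistics; multivariate symmetric Laplace distribution; Wasserstein distance

\section{Introduction}

The occupation statistics of a branching random walk (BRW) describe how the particles of one generation are spread over the lattice. For a critical BRW conditioned on survival, the population size is asymptotically exponential by the theorem of \citet{Yaglom}. \citet{LZ} showed that in dimensions three and higher this one exponential variable also governs the occupation statistics, and \citet{PRR} began the study of the second order fluctuations. This paper answers the questions left open there and finds the true rates of convergence.

The model starts from one particle at the origin of $\mathbb Z^d$, $d\ge3$. In each generation, every particle is independently replaced by a number of children distributed as $X$, where $\E X=1$ and $0<\sigma^2=\operatorname{Var}X<\infty$. Each child takes an independent step, uniform on the $2d+1$ lattice vectors of length at most one. Let $Z_n$ be the size of generation $n$, and let $M_n(j)$ count the sites holding exactly $j$ of its particles. Fix $r\ge1$, put $M_n=(M_n(1),\dots,M_n(r))$, and write $\law_n(\cdot)=\law(\cdot\mid Z_n>0)$. By \citet[Theorem 5]{LZ}, the limits $\kappa_j=\lim_n\E M_n(j)$ satisfy $\sum_jj\kappa_j=1$ and, with $\kappa=(\kappa_1,\dots,\kappa_r)$,
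\begin{equation}\label{LZ}
\law_n(Z_n/n,\,M_n/n)\to\law\bigl((1,\kappa)Z\bigr),
\end{equation}
where $Z$ is exponential with mean $\sigma^2/2$. Our subject is the difference
\[
\bar M_n=M_n-\kappa Z_n .
\]
We use the Wasserstein distance $\dw(\law(U),\law(V))=\sup_h|\E h(U)-\E h(V)|$, the supremum being over functions that are $1$-Lipschitz for the $L_1$-norm. The letter $G$ denotes a standard normal variable or vector, independent of everything else. The symmetric Laplace law $\SL_r(\sigma^2\Sigma/2)$ is the law of $\sqrt Z\,\Sigma^{1/2}G$. Constants, including those implied by $\ls$ and $\asymp$, may depend on $d$, $r$ and $\law(X)$.

\citet{PRR} bounded the distance in \eqref{LZ} by a multiple of $n^{-(d-2)/(2(d+1))}$ when $\E X^3<\infty$. For $d\ge7$, assuming $5+\lfloor18/(d-6)\rfloor$ moments, they proved that $\law_n(\bar M_n/\sqrt n)$ converges to a symmetric Laplace law at rate $n^{-(2d-9)/(6(2d+1))}$. They could not rule out that the limit is degenerate, and they asked for the smallest dimension in which the convergence holds. Our first result says exactly when it holds for $d\ge4$.

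\begin{theorem}\label{t1}
Let $d\ge4$.
\begin{itemize}
\item[(i)] If $\E X^{2+2/d}<\infty$, there is a positive definite matrix $\Sigma$ such that
\[
\eps_n:=\dw\Bigl(\law_n\Bigl(\frac{Z_n}n,\frac{\bar M_n}{\sqrt n}\Bigr),\,\law\bigl(Z,\sqrt Z\,\Sigma^{1/2}G\bigr)\Bigr)\to0 .
\]
In particular, $\eps_n':=\dw\bigl(\law_n(\bar M_n/\sqrt n),\SL_r(\sigma^2\Sigma/2)\bigr)\le\eps_n\to0$.
\item[(ii)] If $\E X^{2+2/d}=\infty$, then $\Prob(|\bar M_n(1)|\le x\sqrt n\mid Z_n>0)\to0$ for every $x>0$.
\end{itemize}
\end{theorem}

With one more moment we can identify the order of the error.

\begin{theorem}\label{t2}
Let $d\ge4$ and $\E X^{3+2/d}<\infty$. As $n\to\infty$,
\[
\eps_n\asymp\eps_n'\asymp\frac{\log n}{\sqrt n}\quad\text{if }d=4,\qquad\qquad \eps_n'\le\eps_n\asymp\frac1{\sqrt n}\quad\text{if }d\ge5 .
\]
For every $d\ge5$ there are bounded offspring laws for which also $\eps_n'\asymp n^{-1/2}$.
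\end{theorem}

In dimension three the normalization changes and the limit has rank one. Define $\tau\in\R^r$ and $\theta>0$ by
\[
\tau_j=\sum_{i=1}^{j-1}\kappa_i\kappa_{j-i}-2\kappa_j\sum_{i\ge1}\kappa_i,\qquad
\theta=\sigma^6\Bigl(\frac7{4\pi}\Bigr)^3\Bigl(\frac{\sqrt3}4+\frac\pi6-\frac58\Bigr).
\]
Since $\kappa_1>0$ (Lemma~\ref{pos}), we have $\tau_1<0$.

\begin{theorem}\label{t3}
Let $d=3$ and $\E X^3<\infty$. With $G$ one-dimensional, as $n\to\infty$,
\[
\dw\Bigl(\law_n\Bigl(\frac{Z_n}n,\frac{\bar M_n}{\sqrt{n\log n}}\Bigr),\,\law\bigl(Z,\sqrt{\theta Z}\,G\tau\bigr)\Bigr)\asymp\frac1{\sqrt{\log n}} .
\]
The distance between $\law_n(\bar M_n/\sqrt{n\log n})$ and $\SL_r(\sigma^2\theta\,\tau\tau^\top/2)$ has the same order.
\end{theorem}

\begin{corollary}\label{cor}
If $\E X^3<\infty$, the Wasserstein distance between the two sides of \eqref{LZ} is asymptotically equivalent to
\[
\frac\sigma2\sqrt\theta\,\|\tau\|_1\sqrt{\frac{\log n}n}\quad\text{if }d=3,\qquad\qquad
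\frac{\sigma}{2\sqrt n}\sum_{j=1}^r\sqrt{\Sigma_{jj}}\quad\text{if }d\ge4 .
\]
\end{corollary}

Thus the minimal dimension asked for by \citet{PRR} is four, and a Laplace limit persists in dimension three after a logarithmic correction. We do not know whether the moment conditions of Theorems~\ref{t2} and~\ref{t3} are necessary. For $d\ge5$ we do not claim the lower bound on the marginal distance $\eps_n'$ for every offspring law.

The change at $d=3$ parallels the behavior of the range of a random walk, found by \citet{JP}. Among recent work, \citet{BCL} prove first order limit theorems for occupation statistics in $d=2$, and \citet{BH} prove a central limit theorem, for $d>16$, for the range of a walk indexed by an infinite critical tree. We know of no earlier improvement on \citet{PRR} for the present problem.

We now describe the proofs. They use the following rate in Yaglom's theorem.

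\begin{theorem}[{\citealp[Theorem 3.3]{PR}}]\label{PR}
If $\E X^3<\infty$, then $\dw(\law_n(Z_n/n),\law(Z))\ls\log n/n$ for $n\ge2$.
\end{theorem}

\citet{PRR} cut the tree at one generation, center each subtree by a multiple of its size, and treat collisions between different subtrees as an error. We keep their centering, but account for the collisions at every generation. Each collision is charged to the most recent common ancestor of the particles involved. This makes $M_n$ an additive functional of the tree with a toll function, in the sense of \citet{Janson}; the same principle underlies the decomposition of the range of a random walk in \citet{LeGall}. The tolls $k$ generations before the end contribute variance $O(k^{(1-d)/2})$, which is summable for $d\ge4$ and borderline for $d=3$. For the sharp rate we extract a Gaussian component from the last step of the walk, and then apply Lindeberg's replacement method once for each generation. The lower bounds for $d\ge4$ come from a negative correlation between $\bar M_n(1)$ and $Z_n$.

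Section~\ref{s2} gives the constructions and moment estimates, followed by the proofs of the theorems. Section~\ref{s3} collects auxiliary estimates for Galton--Watson processes, random walks and independent sums.

\section{Constructions, moment estimates and proofs}\label{s2}

Let $p_k$ be the $k$-step law of the walk, so that $\|p_k\|_\infty\ls(k+1)^{-d/2}$ and $p_{2k}(0)\asymp k^{-d/2}$. Let $\cF_m$ be generated by the first $m$ generations. Recall that $q_n:=\Prob(Z_n>0)\sim2/(\sigma^2n)$ and $\E Z_n^2=1+\sigma^2n$, and that $\E Z_n^3\sim\frac32\sigma^4n^2$ if $\E X^3<\infty$. Hence $\E Z_n^\alpha\ls n^{\alpha-1}$ for $0<\alpha\le2$, and for $\alpha\le3$ under a third moment. Expectations are \emph{not} conditioned on survival unless this is indicated. For the inequalities of Rosenthal, Efron--Stein and Harris, see \citet{BLM}.

\medskip\noindent\textbf{Local statistics.}
A \emph{configuration} $A$ is a finite multiset of particles, each with a site and a mark. The mark of a BRW particle is its last step. We write $|A|$ for the number of particles and $A(x)$ for the number at $x$; unions count multiplicity. A \emph{local statistic} is a vector-valued function $F(A)=\sum_x\varphi(A-x)$, where $\varphi$ is bounded, depends only on the particles within a fixed distance $\rho$ of the origin, and vanishes if there are none. We also require that $F$ take the same value on all one-particle configurations. The vector $M$ of occupation counts is an example. Let $J(A,A')$ count the pairs in $A\times A'$ at distance at most $2\rho$. Adding particles one at a time gives, for all configurations $A,A',C$,
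\begin{equation}\label{loc}
\begin{gathered}
|F(A\cup C)-F(C)|\ls|A|,\\
|F(A\cup A'\cup C)-F(A\cup C)-F(A'\cup C)+F(C)|\ls J(A,A').
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Clusters and the size-biased tree.}
A \emph{cluster of depth $k$} is generation $k$ of a BRW whose first particle has exactly one child. Generation $k$ of our BRW is a union of $X$ i.i.d.\ clusters $A^1,\dots,A^X$ of depth $k$.

When generation $n$ is under study, we denote its configuration by $A$. The vertices of generation $n-k$ are said to have \emph{height} $k$, and they form the set $\cH_k$. For $v\in\cH_k$, let $A_v$ consist of the descendants of $v$ in $A$, and put $Z^{-v}=Z_n-|A_v|$. By \citet{LPP}, the expectation of a sum over $v\in\cH_k$ is an expectation in the following \emph{size-biased tree}. The ancestors of $v$ follow a random walk path. The ancestor of height $l>k$ has $\xi_l$ further children, where the $\xi_l+1$ are i.i.d.\ size-biased copies of $X$, so that $\E\xi_l=\sigma^2$. These children give independent clusters of depth $l$, and $v$ starts an independent BRW.

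We shall also \emph{count tuples} $(u_1,\dots,u_j)$ of generation-$k$ particles, for $j\le3$. Put $s_1=k$, and let $s_i$ be the graph distance from $u_i$ to the ancestral lines of $u_1,\dots,u_{i-1}$. Given the $s_i$, the spanned subtree has at most two possible shapes, and the expected number of tuples of each shape is bounded if $\E X^j<\infty$. Given the tree, the site of $u_i$ is reached from the earlier lines by $s_i$ fresh steps.

\begin{lemma}\label{pairs}
Let $A'$ be any translate of a cluster of depth $l$.
\begin{itemize}
\item[(i)] For a fixed configuration $C$, $\E J(C,A')\ls|C|\,l^{-d/2}$.
\item[(ii)] If $C$ is independent of $A'$, and is generation $k$ of a BRW or a cluster of depth $k$, with $1\le k\le l$, then $\E J(C,A')^2\ls k^{1/2}l^{-d/2}$.
\item[(iii)] Let $J_k=J(A^1,A^2)$ for independent clusters of depth $k$. If $\E X^3<\infty$, then $\E J_k^3\ls k^{-d/2}\bigl(\sum_{s=1}^ks^{-d/4}\bigr)^4\ls k^{1-d/2}$.
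\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\E A'(x)\le\|p_l\|_\infty$. For (ii), counting pairs in both configurations gives the bound
\[
l^{-d/2}\sum_{s\le k}\sum_{s'\le l}\bigl(1+\max(s,s')\bigr)^{-d/2}\ls l^{-d/2}k^{1/2}.
\]
For (iii), Cauchy--Schwarz bounds $\E J_k^3$ by a multiple of the squared $\ell_2$-norm of the function $\E[A^1(x_1)A^1(x_2)A^1(x_3)]$. This function is a sum over shapes of bounded multiples of probability mass functions. Each of these has supremum $\ls(k(1+s_2)(1+s_3))^{-d/2}$, and its $\ell_2$-norm is at most the square root of its supremum. Now use the triangle inequality.
\end{proof}

\medskip\noindent\textbf{Toll construction.}
Fix a local statistic $F$. Let $F_n$ be its value on generation $n$, and put
\[
\mu_n=\E F_n,\qquad D_n=F_n-\mu_nZ_n,\qquad \Sigma_n=\Cov(D_n).
\]
For $v\in\cH_k$ with $k\ge1$, define the \emph{toll} of $v$ and its centered version by
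\[
\Delta(v)=F(A_v)-\sum_{w\text{ child of }v}F(A_w),\qquad \bD(v)=\Delta(v)-(\mu_k-\mu_{k-1})|A_v| .
\]
Write $\Delta_k$ and $\bD_k$ for these variables when $n=k$ and $v$ is the root. Then $\E\Delta_k=\mu_k-\mu_{k-1}$ and $\E\bD_k=0$. Put $T_k=\sum_{v\in\cH_k}\bD(v)$ and $D(v)=F(A_v)-\mu_k|A_v|$. Telescoping gives $D_n=D_{k,n}+R_{k,n}$, where
\[
D_{k,n}=\sum_{j=1}^kT_j=\sum_{v\in\cH_k}D(v),\qquad R_{k,n}=\sum_{j=k+1}^nT_j .
\]
Given $\cF_{n-k}$, the $D(v)$ with $v\in\cH_k$ are i.i.d.\ copies of $D_k$. In particular $D_n':=D_{n-1,n}=D_n-\bD_n$ is a sum of $X$ independent copies of $D_{n-1}$.

The effect of large families is measured by $a_k(\alpha)=\E[X^\alpha\min(1,Xk^{-d/2})]$. Summing over $k$ for fixed $X$ shows that
\begin{equation}\label{ak}
\sum_{k\le n}a_k(\alpha)\asymp\E\bigl[X^\alpha\min(n,X^{2/d})\bigr].
\end{equation}
If $\E X^3<\infty$, then $a_k(2)\ls k^{-d/2}$.

\begin{lemma}\label{toll}
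Let $\alpha=2$, or let $2<\alpha\le3$ and $\E X^3<\infty$.
\begin{itemize}
\item[(i)] $\E|\Delta_k|\ls k^{-d/2}$. Hence $\mu_\infty=\lim\mu_k$ exists and $|\mu_k-\mu_\infty|\ls k^{1-d/2}$.
\item[(ii)] $\E[|\bD_k|Z_j]\ls k^{1-d/2}+a_k(2)$ for $1\le j\le k$.
\item[(iii)] $\E|\bD_k|^\alpha\ls k^{(\alpha-1-d)/2}+a_k(\alpha)$. If $d=4$ and $\E X^{7/2}<\infty$, then $\sum_k\E|\bD_k|^3<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{loc},
\begin{equation}\label{tollbd}
|\Delta_k|\ls\min\Bigl(Z_k,\ \sum_{i\ne i'}J(A^i,A^{i'})\Bigr),
\end{equation}
so (i) follows from Lemma~\ref{pairs}(i). Now condition on $X=m$. The two bounds in \eqref{tollbd} give
\[
\E[|\Delta_k|Z_j\mid X=m]\ls m(k+m)\min(1,mk^{-d/2}).
\]
The centering contributes $O(k^{1-d/2})$, and (ii) follows.

For (iii), we claim that
\begin{equation}\label{cond}
\E[|\Delta_k|^\alpha\mid X=m]\ls m^2\bigl(\E J_k^\alpha+k^{2(\alpha-1)-\alpha d/2}\bigr)+m^\alpha\min(1,mk^{-d/2}).
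\end{equation}
Rosenthal's inequality for nonnegative variables gives $\E[Z_k^\alpha\mid X=m]\ls m^\alpha+mk^{\alpha-1}$. This proves \eqref{cond} for $m\ge k^{d/2}$.

For smaller $m$ we use a standard decoupling argument for $U$-statistics. The double sum in \eqref{tollbd} is four times the average, over subsets $I\subset\{1,\dots,m\}$, of $\sum_{i\in I,\,i'\notin I}J(A^i,A^{i'})$. Apply Rosenthal's inequality first in $i$ and then in $i'$, using Lemma~\ref{pairs}(i). This bounds the $\alpha$th moment by a multiple of
\[
(mk^{-d/2})^\alpha(m^\alpha+mk^{\alpha-1})+m^2\,\E J_k^\alpha .
\]
Separating the cases $m\le k$ and $m>k$ gives \eqref{cond}.

By Lemma~\ref{pairs} and interpolation, $\E J_k^\alpha\ls k^{(\alpha-1-d)/2}$. Also $2(\alpha-1)-\alpha d/2\le(\alpha-1-d)/2$ because $d\ge3$, and the centering contributes $O(k^{\alpha-1-\alpha d/2})$. This proves the first claim of (iii). The second follows from \eqref{cond} and \eqref{ak}, since $\E J_k^3\ls k^{-2}\log^4(k+1)$ when $d=4$.
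\end{proof}

\begin{lemma}\label{cov}
The matrices $\E[T_kT_l^\top]$ do not depend on $n\ge\max(k,l)$. We have $\E|T_k|^2=\E|\bD_k|^2$ and
\begin{equation}\label{cross}
\|\E[T_kT_l^\top]\|\ls l^{-d/2}\,\E[|\bD_k|Z_k],\qquad k<l.
\end{equation}
If $\E X^{2+2/d}<\infty$, then with $w_l=l^{(1-d)/2}+a_l(2)$,
\begin{equation}\label{var}
\|\Sigma_l-\Sigma_{l-1}\|\ls w_l,\qquad \E|R_{k,n}|^2\ls\sum_{k<l\le n}w_l .
\end{equation}
\end{lemma}

\begin{proof}
Let $k\le l$. Given $\cF_{n-l}$, the subtrees rooted in $\cH_l$ make i.i.d.\ centered contributions to $(T_k,T_l)$, and $\E Z_{n-l}=1$. So we may take $n=l$, in which case $T_l=\bD_l$.

Let $k<l$, and let $v\in\cH_k$ lie in the subtree of the $i$th child of the root. Let $\bD_l^{-v}$ be $\bD_l$ computed after deleting the particles of $A_v$. By \eqref{loc} with $C=A^i\setminus A_v$,
\begin{equation}\label{del}
|\bD_l-\bD_l^{-v}|\ls J(A_v,A\setminus A^i)+l^{-d/2}|A_v| .
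\end{equation}
Given $\cF_{l-k}$, the variable $\bD(v)$ is centered and independent of $\bD_l^{-v}$. Therefore
\[
\E[T_k\bD_l^\top]=\E\sum_{v\in\cH_k}\bD(v)(\bD_l-\bD_l^{-v})^\top .
\]
Averaging \eqref{del} over the other $X-1$ clusters by Lemma~\ref{pairs}(i) gives \eqref{cross}. Finally, \eqref{var} follows by summation from Lemma~\ref{toll} and \eqref{ak}.
\end{proof}

The next lemma shows that the fluctuations of $R_{k,n}$ are essentially determined by generation $n-k$.

\begin{lemma}\label{ES}
If $d\ge4$ or $\E X^3<\infty$, then $\E|R_{k,n}-\E[R_{k,n}\mid\cF_{n-k}]|^2\ls1$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
We have $R_{k,n}=I-(\mu_n-\mu_k)Z_n$, where $I=F(A)-\sum_{v\in\cH_k}F(A_v)$. The second term contributes $|\mu_n-\mu_k|^2\sigma^2k\ls1$. Deleting $A_v$ changes $I$ by at most a multiple of $\min(|A_v|,J(A_v,A\setminus A_v))$. By the Efron--Stein inequality, applied given $\cF_{n-k}$, it suffices to bound the second moment of this minimum in the size-biased tree.

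Condition on $A_v$, on the ancestral path and on the $\xi_l$. Then $J(A_v,A\setminus A_v)$ is a sum of independent terms. Its conditional mean is $\ls|A_v|\,\Xi$, where $\Xi=\sum_{l>k}\xi_ll^{-d/2}$. By Lemma~\ref{pairs}(ii), its conditional variance has expectation $\ls k^{1/2}\sum_{l>k}l^{-d/2}\ls1$. So the second moment is $\ls1+k\,\E\min(1,\Xi^2)$. This is bounded, because $\E\Xi\ls k^{1-d/2}$ always, and $\E\Xi^2\ls k^{2-d}$ if $\E X^3<\infty$.
\end{proof}

\begin{lemma}\label{mom}
Let $2<\alpha\le3$ and $\E X^3+\E X^{\alpha+2/d}<\infty$. Put $L_n=\log(n+2)$ if $d=3$, and $L_n=1$ otherwise. Then
\[
\E|D_n|^\alpha\ls n^{\alpha/2-1}L_n^{\alpha/2},\qquad \E\bigl[|\bD_n||D_n'|^{\alpha-1}\bigr]\ls n^{(\alpha-1-d)/2}L_n^{(\alpha-1)/2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi=\sum_{i\le X}\Phi^i$, where $\Phi^i$ is a fixed centered function of the subtree of the $i$th child, and let $1\le t\le2$. Then
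\begin{equation}\label{mixed}
\E[|\bD_k||\Phi|^t]\ls k^{-d/2}\bigl(\E[|A^1||\Phi^1|^t]+(\E|\Phi^1|^2)^{t/2}\bigr).
\end{equation}
To see this, bound $|\bD_k|$ by a multiple of $\sum_{i\ne i'}J(A^i,A^{i'})+k^{-d/2}\sum_i|A^i|$. In each summand, split $\Phi$ into the terms with the indices of that summand and an independent remainder. Then use Lemma~\ref{pairs}(i) and $\E X^3<\infty$.

Write $m_k=\E|D_k|^\alpha$, which is finite since $|D_k|\ls Z_k$. By \eqref{var}, $\E|D_k|^2\ls L_k$. So \eqref{mixed} and H\"older's inequality give
\begin{equation}\label{mixed2}
\E[|\bD_k||D_k'|^{\alpha-1}]\ls k^{-d/2}\bigl((km_{k-1})^{1-1/\alpha}+L_k^{(\alpha-1)/2}\bigr).
\end{equation}
A sum of $m$ independent copies of $D_{k-1}$ is nonzero with probability at most $mq_{k-1}$. By H\"older's inequality, its absolute moment of order $t\le2$ is $\ls mL_k^{t/2}k^{t/2-1}$. Add the copies one at a time, using
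\[
|x+y|^\alpha\le|x|^\alpha+|y|^\alpha+C(|x|^{\alpha-1}|y|+|x||y|^{\alpha-1}).
\]
This gives $\E|D_k'|^\alpha\le m_{k-1}+Ck^{\alpha/2-2}L_k^{\alpha/2}$.

Let $Q=\max_{k\le n}m_k/(k^{\alpha/2-1}L_k^{\alpha/2})$. Since $D_k=D_k'+\bD_k$, the last bound, \eqref{mixed2} and Lemma~\ref{toll}(iii) yield
\[
m_k-m_{k-1}\ls(1+Q^{1-1/\alpha})\,k^{\alpha/2-2}L_k^{\alpha/2}+a_k(\alpha),\qquad k\le n .
\]
Summing gives $Q\ls1+Q^{1-1/\alpha}$, so $Q\ls1$. The second claim now follows from \eqref{mixed2}.
\end{proof}

\medskip\noindent\textbf{Good site construction.}
Fix $m_*\ge2$ with $\Prob(X=m_*)>0$. Call a site $y$ \emph{good} if exactly $m_*(2r+1)$ particles have their parent at $y$, and no other particle has its parent within graph distance $2$ of $y$. The marks determine the parents' sites, so the number $N$ of good sites is a local statistic.

The particles $A_{[y]}$ born at a good site $y$ share no site with any other particle. Given the parents' sites, the vectors $M(A_{[y]})$ are i.i.d.\ and bounded; call their mean $\bar m$ and their covariance matrix $\Gamma$. They take each of the values $0,e_1,\dots,e_r$ with positive probability: let $j\in\{0,\dots,r\}$ particles stay put and all the others take one common nonzero step. So $\Gamma$ is positive definite.

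The statistic $B=M-\sum_{y\text{ good}}(M(A_{[y]})-\bar m)$ is local, and does not depend on the steps of particles born at good sites. Hence, in law,
\begin{equation}\label{split}
M_n=B_n+\sum_{i=1}^{N_n}\eta_i ,
\end{equation}
where the $\eta_i$ are i.i.d., bounded and centered, have covariance $\Gamma$, and are independent of $(Z_n,N_n,B_n)$.

\begin{lemma}\label{pos}
The limits $\kappa_j$ and $\nu=\lim_n\E N_n$ are positive.
\end{lemma}

\begin{proof}
Let $F$ be $M(j)$ or $N$. First, $\mu_k>0$ for all large $k$. Indeed, with positive probability generation $k-1$ consists of $m_*^{k-1}$ particles at the origin, and from there the next generation can create a site counted by $F$.

A site counted by $F(A_v)$, $v\in\cH_k$, is also counted by $F(A)$, and for no other $v$, unless a particle outside $A_v$ lies within distance $3$ of it. In the size-biased tree this has probability $\ls k^{1-d/2}$ given $A_v$. Hence $\mu_n\ge\mu_k(1-Ck^{1-d/2})$ for all $n\ge k$.
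\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

\begin{proof}[Proof of (i)]
Take $F=M$. The $w_l$ in \eqref{var} are summable, so $\Sigma=\lim\Sigma_n$ exists and $\sup_n\E|R_{k,n}|^2\to0$ as $k\to\infty$. For the same reason, the matrices $\Sigma^B_n$ of the statistic $B$ have a limit $\Sigma^B$. By \eqref{split},
\begin{equation}\label{pd}
\Sigma=\Sigma^B+\nu\Gamma ,
\end{equation}
which is positive definite.

Write $\bar M_n=D_{k,n}+R_{k,n}+(\mu_n-\kappa)Z_n$ and fix $k$. Since $q_n/q_{n-k}\to1$, we may condition on $Z_{n-k}>0$ in place of $Z_n>0$. By Yaglom's theorem, the law of large numbers and the central limit theorem,
\[
\law_n(Z_n/n,\,D_{k,n}/\sqrt n)\to\law(Z,\sqrt Z\,\Sigma_k^{1/2}G).
\]
Under $\law_n$, the second moment of $R_{k,n}/\sqrt n$ is $\ls\E|R_{k,n}|^2$, and that of $(\mu_n-\kappa)Z_n/\sqrt n$ is $\ls n^{3-d}$. Letting $k\to\infty$ gives weak convergence. Second moments are bounded, so the convergence also holds in $\dw$.
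\end{proof}

\begin{proof}[Proof of (ii)]
Take $F=M(1)$ and write $V_k=\E D_k^2$. We first show that $V_k\to\infty$. For this statistic $\Delta_k\le0$, so $\mu_k\ge\kappa_1$. Bound $M_k(1)$ by the number of sites in the ball of radius $x\sqrt k$ plus the number of particles outside it. For $x\ge1$ this gives
\[
\E[M_k(1)\mid X=m]\le Cx^dk^{d/2}+m/x^2 .
\]
Fix $x$ large. Then there is a $K$ such that the right side is at most $m\kappa_1/2$ whenever $m\ge Kk^{d/2}$. For such $m$ and all large $k$, it follows that $\E[\bD_k\mid X=m]\le-m\kappa_1/4$. With $S_n=\E[X^2\min(n,X^{2/d})]\to\infty$, we obtain
\[
\sum_{k\le n}\E\bD_k^2\ge cS_n-C .
\]
By \eqref{cross}, Lemma~\ref{toll}(ii) and \eqref{ak}, the off-diagonal terms in $V_n=\sum_{k,l\le n}\E[T_kT_l]$ total
\[
O\Bigl(\sum_{k\le n}k^{1-d/2}\bigl(k^{1-d/2}+a_k(2)\bigr)\Bigr)=o(S_n).
\]
So $V_n\to\infty$.

Fix $k$ and condition on $Z_{n-k}>0$. By Lemmas~\ref{ES} and~\ref{toll}(i), $\bar M_n(1)$ is the sum of three terms: $D_{k,n}$, an $\cF_{n-k}$-measurable variable, and a term whose second moment is at most $Cn$, with $C$ independent of $k$. Apply the central limit theorem to $D_{k,n}$ given $\cF_{n-k}$. A centered normal law gives most mass to centered intervals, so for every $y>0$,
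\[
\limsup_n\Prob(|\bar M_n(1)|\le x\sqrt n\mid Z_n>0)\le C/y^2+\Prob\bigl(\sqrt{ZV_k}\,|G|\le x+y\bigr).
\]
Let $k\to\infty$ and then $y\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}: the upper bound}

Put $\beta_n=\sum_{k\le n}k^{1-d/2}$, which has order $\log n$ for $d=4$ and order $1$ for $d\ge5$. Given a $1$-Lipschitz $h$ with $h(0,0)=0$, let $H(z,y)=\sqrt n\,h(z/n,y/\sqrt n)$. This function is $1$-Lipschitz in $y$ and $n^{-1/2}$-Lipschitz in $z$, and all the variables below vanish when $Z_n=0$. By Lemma~\ref{root}, the bound $\eps_n\ls\beta_n/\sqrt n$ will follow from
\begin{equation}\label{goal}
\bigl|\E H(Z_n,\bar M_n)-\E H(Z_n,\sqrt{Z_n}\,\Sigma^{1/2}G)\bigr|\ls\beta_n/n .
\end{equation}

Apply the toll construction to $F=B$, and put $\Lambda_k=\Sigma-\Sigma^B_k$. Then $\Lambda_0=\Sigma$, and $\|\Lambda_k-\nu\Gamma\|\ls k^{-1/2}$ by \eqref{var} and \eqref{pd}. Choose $k_0\ge1$ and $\epsilon>0$ such that all eigenvalues of $\Lambda_k$ are at least $\epsilon$ for $k=0$ and for $k\ge k_0$. For these $k$, and $n\ge k_0$, define
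\[
I_k=\E H\bigl(Z_n,\ D_{k,n}+\sqrt{Z_n}\,\Lambda_k^{1/2}G\bigr).
\]
Thus $I_0$ is the second term in \eqref{goal}.

\medskip\noindent\emph{Step 1: $I_n$ is within $O(1/n)$ of $\E H(Z_n,\bar M_n)$.}
By \eqref{split}, $\bar M_n=D_n+(\mu_n-\kappa)Z_n+\sum_{i\le N_n}\eta_i$. The middle term has $L_1$-norm $\ls n^{1-d/2}\le1/n$. By Theorem~\ref{raic}, replacing the last sum by $\sqrt{N_n}\,\Gamma^{1/2}G$ costs $O(q_n)$.

Lemmas~\ref{mom} and~\ref{toll}(i), applied to $N$, give $\|N_n-\nu Z_n\|_3\ls n^{1/6}$. Hence, by H\"older's inequality and \eqref{gw2},
\[
\E\bigl|\sqrt{N_n}-\sqrt{\nu Z_n}\bigr|\ls\|N_n-\nu Z_n\|_3\,\bigl(\E[Z_n^{-3/4};Z_n>0]\bigr)^{2/3}\ls n^{1/6-7/6}=1/n .
\]
Finally, replacing $\nu\Gamma$ by $\Lambda_n$ costs $O(n^{-1/2}\,\E\sqrt{Z_n})=O(1/n)$.

\medskip\noindent\emph{Step 2: comparing $I_k$ with $I_{k'}$.}
Here $(k',k)=(0,k_0)$, or $k'=k-1\ge k_0$. Attach independent standard normal vectors $G_v$ to the vertices $v\in\cH_k$. Let $D'(v)$ be the sum of $D(w)$ over the descendants $w$ of $v$ of height $k'$, and set
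\[
Y_v=D(v)+\sqrt{|A_v|}\,\Lambda_k^{1/2}G_v,\qquad Y_v'=D'(v)+\sqrt{|A_v|}\,\Lambda_{k'}^{1/2}G_v .
\]
Then $I_k=\E H(Z_n,\sum_vY_v)$ and $I_{k'}=\E H(Z_n,\sum_vY_v')$. Given $\cF_{n-k}$, the triples $(|A_v|,Y_v,Y_v')$ are i.i.d.\ copies of a triple $(Z_k,Y,Y')$. Both $Y$ and $Y'$ are centered with covariance $\Sigma$. Put $\chi=Y-Y'$ and
\[
\zeta_k=\E\bigl[|\chi|\,(k+Z_k+|Y'|^2+|\chi|^2)\bigr].
\]

Replace $Y_v$ by $Y_v'$ one vertex at a time. When $v$ is replaced, condition on the other subtrees and write $z_0=Z^{-v}$. The other summands contain an independent normal vector of covariance $\epsilon z_0$ times the identity. So we have to bound $\E[\phi(Z_k,Y)-\phi(Z_k,Y')]$, where
\[
\phi(z,y)=\E H(z_0+z,\ y_0+y+\sqrt{\epsilon z_0}\,G)
\]
for some fixed $y_0$.

If $z_0\le k$, we use the bound $\E|\chi|\le\zeta_k/k$. If $z_0>k$, differentiating the normal density gives
\[
\nabla_y\phi(z,y)=\nabla_y\phi(0,0)+\nabla_y^2\phi(0,0)\,y+O\bigl(|y|^2/z_0+z/\sqrt{nz_0}\bigr).
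\]
Insert this into $\phi(Z_k,Y)-\phi(Z_k,Y')=\int_0^1\chi\cdot\nabla_y\phi(Z_k,Y'+s\chi)\,ds$. The first two terms have expectation zero, because $Y$ and $Y'$ have the same mean and covariance. In both cases the cost of the replacement is therefore $\ls\zeta_k\bigl((k+Z^{-v})^{-1}+n^{-1}\bigr)$. Summing over $v$ and using \eqref{gw1},
\[
|I_k-I_{k'}|\ls\zeta_k/n .
\]

\medskip\noindent\emph{Step 3: summing.}
Clearly $\zeta_{k_0}<\infty$. For $k>k_0$, \eqref{var} gives $|\chi|\ls|\bD_k|+k^{(1-d)/2}\sqrt{Z_k}\,|G|$. Hence
\[
\zeta_k\ls\E\Bigl[\bigl(|\bD_k|+k^{(1-d)/2}\sqrt{Z_k}\bigr)\bigl(k+Z_k+|D_k'|^2+|\bD_k|^2\bigr)\Bigr]\ls k^{1-d/2}+a_k(3).
\]
For the part containing the factor $|\bD_k|$ we used Lemmas~\ref{toll} and~\ref{mom} with $\alpha=3$. For the other part we used $\E\sqrt{Z_k}\ls k^{-1/2}$, H\"older's inequality, and the fact that $\sqrt{Z_k}$, $D_k'$ and $\bD_k$ have $L_3$-norms $\ls k^{1/6}$. By \eqref{ak}, $\sum_{k\le n}\zeta_k\ls\beta_n$, which proves \eqref{goal}.\qed

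\subsection{Proof of Theorem~\ref{t2}: the lower bounds}

Throughout this subsection $F=M(1)$, $V_k=\E D_k^2$ and $V=\Sigma_{11}>0$.

\begin{lemma}\label{harris}
For all large $n$ and $0<\lambda\le1/n$, we have $\E[D_ne^{-\lambda Z_n}]\gtrsim\lambda\beta_n$.
\end{lemma}

\begin{proof}
Use the size-biased tree with a distinguished particle $u$ of height $0$. Let $Y_k$ be the total size of the $\xi_k$ clusters attached at height $k$. Let $\iota_k$ be the indicator that none of them has a particle at the site of $u$. Then
\[
\E[D_ne^{-\lambda Z_n}]=e^{-\lambda}\Cov\Bigl(\prod_{k\le n}\iota_k,\ \prod_{k\le n}e^{-\lambda Y_k}\Bigr).
\]
Given the path of $u$, the pairs $(\iota_k,Y_k)$ are independent, and the law of $Y_k$ does not depend on the path.

Let $c_k$ be the covariance of $\iota_k$ and $e^{-\lambda Y_k}$ given the path. Once all steps are fixed, both variables are decreasing functions of independent offspring numbers, and the law of the second does not depend on the steps. So $c_k\ge0$ by Harris's inequality. By Jensen's inequality,
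\[
\prod_k\E[\iota_k\mid\text{path}]\ge\prod_{k\ge1}(1-\|p_k\|_\infty)^{\sigma^2}>0,\qquad \prod_k\E e^{-\lambda Y_k}\ge e^{-\sigma^2}.
\]
Expanding the product $\prod_k\E[\iota_ke^{-\lambda Y_k}\mid\text{path}]$, we obtain $\E[D_ne^{-\lambda Z_n}]\gtrsim\sum_{k\le n}\E c_k$.

For fixed $\delta\in(0,1)$,
\begin{align*}
\E c_k&=\E[(1-\iota_k)(1-e^{-\lambda Y_k})]-\Prob(\iota_k=0)\,\E[1-e^{-\lambda Y_k}]\\
&\ge\tfrac12\lambda\delta k\,\Prob(\iota_k=0,\,Y_k\ge\delta k)-C\lambda k^{-d/2}.
\end{align*}
The event $\xi_k\ge1$ has positive probability. On it, let $A^1$ be the first cluster and $U$ its number of particles at the site of $u$. For small $\delta$,
\[
\E[U;|A^1|\ge\delta k]=p_{2k}(0)\,\E[Z_{k-1};Z_{k-1}\ge\delta k]\ge\tfrac12p_{2k}(0).
\]
Counting pairs gives $\E U^2\ls k^{-d/2}$. By Cauchy--Schwarz, $\Prob(U>0,|A^1|\ge\delta k)\gtrsim k^{-d/2}$. Hence $\E c_k\gtrsim\lambda k^{1-d/2}$ for all large $k$, and the lemma follows.
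\end{proof}

We now turn this into a bound for a Lipschitz test function. Let $t\in(0,1]$ be small and fixed, and put $\omega=t/\sqrt n$. We treat two cases together:
\[
\text{(a) } d\ge4,\ \lambda=\lambda'=1/n;\qquad\qquad\text{(b) } d=4,\ \lambda=\omega^2V/2,\ \lambda'=0 .
\]
Let $g$ be the generating function of $X$. For $k\le n$ define
\begin{align*}
l_k&=\E[D_ke^{-\lambda Z_k}],& s_k&=\omega^{-1}\E[\sin(\omega D_k)e^{-\lambda'Z_k}],\\
e_k&=\E[\bD_ke^{-\lambda Z_k}],& e_k'&=\omega^{-1}\E[(\sin\omega D_k-\sin\omega D_k')e^{-\lambda'Z_k}],\\
\phi_k^0&=\E e^{-\lambda Z_k},&\phi_k&=\E e^{i\omega D_k-\lambda'Z_k}.
\end{align*}
Conditioning on the first generation gives
\[
l_k=g'(\phi_{k-1}^0)\,l_{k-1}+e_k,\qquad s_k=\omega^{-1}\operatorname{Im}g(\phi_{k-1})+e_k' .
\]
Since $\E\bD_k=0$, we have $|e_k|\le\lambda\E[|\bD_k|Z_k]$, and so $|l_k|\ls\lambda\beta_n$. In both cases $|\phi_k-\phi_k^0|\ls t^2/n$ for large $n$, by Taylor expansion and $V_k\ls1$. As $g'$ is Lipschitz on the closed unit disc,
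\[
\omega^{-1}\operatorname{Im}g(\phi_{k-1})=\bigl(g'(\phi_{k-1}^0)+O(t^2/n)\bigr)s_{k-1}.
\]
Subtracting the two recursions and iterating, we get
\begin{equation}\label{sl}
|s_n-l_n|\ls t^2\lambda\beta_n+\sum_{k\le n}|e_k'-e_k| ,
\end{equation}
with a constant independent of $t$.

In case (a), $|e_k'-e_k|\ls\omega^2\E[|\bD_k|(D_k'^2+\bD_k^2)]$, so the sum in \eqref{sl} is $\ls t^2\lambda\beta_n$ by Lemmas~\ref{toll} and~\ref{mom}. In case (b) it is $o(\lambda\beta_n)$ by Lemma~\ref{four} below. For small $t$, Lemma~\ref{harris} therefore gives $s_n\gtrsim\lambda\beta_n$. In other words, with a constant now depending on $t$,
\[
\E[\sin(\omega D_n)e^{-\lambda'Z_n}\mid Z_n>0]\gtrsim\beta_n/\sqrt n .
\]
Replacing $D_n$ by $\bar M_n(1)$ costs $O(n^{(3-d)/2})=o(\beta_n/\sqrt n)$. The functions $e^{-|z|}\sin(ty_1)$ and $\sin(ty_1)$ are $1$-Lipschitz and have mean zero under the limit law. So case (a) gives $\eps_n\gtrsim\beta_n/\sqrt n$, and case (b) gives $\eps_n'\gtrsim\log n/\sqrt n$ for $d=4$.

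\begin{lemma}\label{four}
In case (b), $\sum_{k\le n}|e_k'-e_k|=o(\omega^2\log n)$.
\end{lemma}

\begin{proof}
By Taylor expansion,
\[
|e_k'-\E[\bD_k\cos\omega D_k']|\ls\omega^2\,\E[\bD_k^2|D_k'|+|\bD_k|^3].
\]
Since $\sum_k\E|\bD_k|^3<\infty$ and $\E[|\bD_k|D_k'^2]\ls1/k$, Cauchy--Schwarz shows that these errors sum to $O(\omega^2\sqrt{\log n})$. It remains to compare $\cos\omega D_k'$ with $e^{-\lambda Z_k}$. Fix $\ell\ge1$, and let $C_\ell$ denote constants depending on $\ell$. The indices $k<2\ell$ contribute at most $C_\ell\omega^2$, so let $k\ge2\ell$.

\emph{Replacing $D_k'$ by $D_{\ell,k}$.} Rosenthal's inequality and Lemma~\ref{mom} give $\|R_{\ell,k}\|_3\ls k^{1/6}$, uniformly in $\ell$. So for any $x>0$,
\[
\E[Z_kR_{\ell,k}^2]\ls xk\,\E R_{\ell,k}^2+k^{1/3}\,\|Z_k\one\{Z_k>xk\}\|_3 .
\]
The third moment converges in Yaglom's theorem, so $(Z_k/k)^3$ is uniformly integrable under $\law_k$. With \eqref{var}, this shows that $\sup_{k\ge\ell}k^{-1}\E[Z_kR_{\ell,k}^2]\to0$ as $\ell\to\infty$. Apply \eqref{mixed} to $\Phi=D_k'-D_{\ell,k}$, and use $|\cos x-\cos y|\le|x-y|(|x|+|x-y|)$ and Cauchy--Schwarz. We obtain numbers $\delta_\ell\to0$ such that
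\[
\E\bigl[|\bD_k|\,|\cos\omega D_k'-\cos\omega D_{\ell,k}|\bigr]\le\delta_\ell\,\omega^2/k .
\]

\emph{Replacing $\cos\omega D_{\ell,k}$ by $e^{-\lambda Z_k}$.} Order $\cH_\ell$ from left to right, and put
\[
x_v=e^{i\omega D(v)}-e^{-\lambda|A_v|},\qquad \Phi_v=\sum_{v'<v}D(v'),\qquad Q_v=e^{i\omega\Phi_v}\prod_{v'>v}e^{-\lambda|A_{v'}|}.
\]
Then $\cos\omega D_{\ell,k}-e^{-\lambda Z_k}=\sum_v\operatorname{Re}(x_vQ_v)$. Multiply by $\bD_k$, and in the $v$th term write $\bD_k=\bD_k^{-v}+(\bD_k-\bD_k^{-v})$.

Given $\cF_{k-\ell}$, $x_v$ is independent of $\bD_k^{-v}Q_v$, and $|\E x_v|\le\omega^2|V_\ell-V|+C_\ell\omega^3$. Also $\E\sum_v|\bD_k^{-v}|\ls1/k$ by Lemma~\ref{toll}(ii) and \eqref{del}. So the first parts contribute $O((\omega^2|V_\ell-V|+C_\ell\omega^3)/k)$.

For the second parts, use $|\operatorname{Re}(x_vQ_v)|\ls\omega^2(|A_v|^2+|A_v||\Phi_v|)$. This bound does not involve the steps of the first $k-\ell$ generations. Averaging over those steps bounds \eqref{del} by a multiple of $k^{-2}|A_v|(1+Z_k-|A^i|)$, where $v$ descends from child $i$. Let $n_i$ be the number of descendants of child $i$ in $\cH_\ell$. By Cauchy--Schwarz given $\cF_{k-\ell}$, the second parts contribute at most
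\[
C_\ell\,\omega^2k^{-2}\,\E\Bigl[\sum_in_i\Bigl(1+\sum_{j\ne i}n_j\Bigr)Z_{k-\ell}^{1/2}\Bigr]\le C_\ell\,\omega^2k^{-3/2}.
\]
Here we used the subadditivity of the square root, $\E n_1^{3/2}\ls k^{1/2}$ and $\E X^{5/2}<\infty$.

Sum over $k\le n$, divide by $\omega^2\log n$, and let $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

It remains to prove the last sentence of Theorem~\ref{t2}. For $a\in[0,1]$, let the offspring number be $0$ or $2$ with probability $a/2$ each, and $1$ otherwise. The convergence $\E M_n(1)\to\kappa_1$ in Lemma~\ref{toll}(i) is uniform in $a$, so $\kappa_1$ is continuous in $a$. It equals $1$ at $a=0$, and is less than $1$ at $a=1$ because $\kappa_2>0$. Hence it is rational for some $a>0$. For this $a$, $\bar M_n(1)/\sqrt n$ takes values in a lattice of span $\asymp n^{-1/2}$. Taking the distance to this lattice as test function gives $\eps_n'\gtrsim n^{-1/2}$.\qed

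\subsection{The variance in dimension three}

In this subsection $d=3$, $\E X^3<\infty$ and $F=M$. Write $\langle\cdot,\cdot\rangle$ for the inner product of functions on $\mathbb Z^3$. We show that the toll is close to $\tau$ times the number of colliding pairs
\[
\Pi_k=\one\{X\le k^{1/16}\}\sum_{i<j}\langle A^i,A^j\rangle .
\]
For a cluster $A^1$ of depth $k$, let $\varrho(x,y)=\E[A^1(x)A^1(y)]$. Then $\varrho=\sum_{s=0}^{k-1}\varrho_s$, where
\begin{equation}\label{rho}
\varrho_0(x,y)=p_k(x)\one\{x=y\},\qquad \varrho_s(x,y)=\sigma^2\sum_zp_{k-s}(z)p_s(x-z)p_s(y-z).
\end{equation}

\begin{lemma}\label{two}
Let $e(x,y)=\sum_{i,i'\ge1}ii'\,|\Prob(A^1(x)=i,A^1(y)=i')-\kappa_i\kappa_{i'}\varrho(x,y)|$. Then $e\le2\varrho$ and $\sum_{x,y}e(x,y)\ls k^{3/4}$.
\end{lemma}

\begin{proof}
Call the number of particles at the site of $u$ the \emph{multiplicity} of $u$. It equals the multiplicity within $A_v$, where $v$ is the ancestor of $u$ of height $\ell$, unless a particle outside $A_v$ shares the site. Counting pairs and letting $n\to\infty$ gives
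\begin{equation}\label{mult}
\sum_ii\,|\E M_\ell(i)-\kappa_i|\ls\ell^{-1/2}.
\end{equation}
Now $ii'\Prob(A^1(x)=i,A^1(y)=i')$ is the expected number of ordered pairs $(u,u')$ with sites $(x,y)$ and multiplicities $(i,i')$. Its sum over $i,i'$ is $\varrho(x,y)$, so $e\le2\varrho$.

Let $k\ge2$ and $\ell=\lfloor\sqrt k\rfloor$. We modify this measure on $(x,y,i,i')$ in four steps, each of which costs $O(k^{3/4})$ in total variation.

First, discard the pairs whose most recent common ancestor has height $s\le\ell$. Their mass is $O(\ell)$. The remaining pairs have distinct ancestors $v,v'$ of height $\ell$.

Second, compute the multiplicities within $A_v$ and $A_{v'}$. By counting triples, this affects a mass $\ls k\sum_{s>\ell}s^{-3/2}\ls k^{3/4}$.

Third, replace the sites of $u,u'$ by those of $v,v'$. For given $s$, the latter are reached from the common ancestor by independent walks of length $s-\ell$, which are also independent of the subtrees of $v$ and $v'$. By \eqref{shift}, the cost is $\ls\sum_{\ell<s\le k}\sqrt{\ell/(s-\ell)}\ls k^{3/4}$.

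The sites and the two multiplicities are now independent, and each multiplicity has law $(i\,\E M_\ell(i))_i$. Fourth, replace this law by $(i\kappa_i)_i$, at cost $O(k\ell^{-1/2})$ by \eqref{mult}.

The marginal law of the sites has moved by $O(k^{3/4})$ from $\varrho$, so the lemma follows.
\end{proof}

\begin{lemma}\label{approx}
$\E|\Delta_k-\tau\Pi_k|^2\ls k^{-17/16}$.
\end{lemma}

\begin{proof}
By \eqref{cond}, the event $X>k^{1/16}$ contributes $\ls k^{-1}\E[X^2;X>k^{1/16}]+k^{-3/2}\ls k^{-17/16}$.

Let $f(i)$ be the $i$th unit vector of $\R^r$ for $1\le i\le r$, and zero otherwise. Put $b(i,j)=f(i+j)-f(i)-f(j)$, so that $\tau=\sum_{i,j\ge1}\kappa_i\kappa_jb(i,j)$. Suppose $X=m\le k^{1/16}$. The difference between $\Delta_k$ and $\sum_{i<j}\sum_xb(A^i(x),A^j(x))$ vanishes unless three clusters are nonempty. It is therefore at most a multiple of
\[
\sum_{i<j}J(A^i,A^j)\,\one\{\text{some cluster other than $A^i,A^j$ is nonempty}\}.
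\]
The second moment of this sum is $\ls m^5k^{-2}$, which contributes $O(k^{-15/8})$.

Put $b'(i,j)=b(i,j)-\tau ij$ and $\Theta=\sum_xb'(A^1(x),A^2(x))$. Since $\E[X^4;X\le k^{1/16}]\ls k^{1/16}$, it remains to prove $\E|\Theta|^2\ls k^{-9/8}$. We have
\[
\E|\Theta|^2=\sum_{x,y}\sum_{i,i',j,j'\ge1}b'(i,j)\cdot b'(i',j')\,\Prob(A^1(x)=i,A^1(y)=i')\,\Prob(A^1(x)=j,A^1(y)=j').
\]
Here $|b'(i,j)|\ls ij$ and $\sum_{i,j}\kappa_i\kappa_jb'(i,j)=0$. If the two probabilities are replaced by $\kappa_i\kappa_{i'}\varrho(x,y)$ and $\kappa_j\kappa_{j'}\varrho(x,y)$, the sum vanishes. So $\E|\Theta|^2\ls\sum_{x,y}e(x,y)\varrho(x,y)$.

Split $\varrho=\sum_s\varrho_s$ at $s_0=k^{3/4}$. For $s>s_0$ use $\|\varrho_s\|_\infty\ls(ks)^{-3/2}$ and Lemma~\ref{two}. For $s\le s_0$ use $e\le2\varrho$ and count pairs as in Lemma~\ref{pairs}(ii). This gives
\[
\E|\Theta|^2\ls k^{3/4}k^{-3/2}s_0^{-1/2}+k^{-3/2}s_0^{1/2}\ls k^{-9/8}.\qedhere
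\]
\end{proof}

Put $\bar\Pi_k=\Pi_k-(\E\Pi_k)Z_k$. Define $T_k^\Pi=\sum_{v\in\cH_k}\bar\Pi(v)$ in the same way as $T_k$, and let $W_n=\sum_{k\le n}T_k^\Pi$.

\begin{lemma}\label{three}
We have $\E|D_n-\tau W_n|^2\ls1$ and $\E W_n^2=\theta\log n+O(1)$. Moreover $\E M_n(1)-\kappa_1\asymp n^{-1/2}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The toll $\Delta_k^*=\Delta_k-\tau\Pi_k$ vanishes unless two clusters are nonempty. This event has probability $O(k^{-2})$, and the expectation of $Z_k^2$ on it is $O(1)$. By Lemma~\ref{approx} and Cauchy--Schwarz,
\[
\E|\Delta_k^*|\ls k^{-3/2-1/32},\qquad\E[|\Delta_k^*|Z_k]\ls k^{-17/32}.
\]
The bound \eqref{del} also holds for $\bar\Pi_l$, so the proof of \eqref{cross} applies to the centered version of $\Delta^*$. Thus
\[
\E|D_n-\tau W_n|^2\ls\sum_kk^{-17/16}+\sum_{k<l}k^{-17/32}l^{-3/2}<\infty .
\]
Let $\sigma_k^2=\E[X(X-1);X\le k^{1/16}]=\sigma^2+O(k^{-1/16})$. Then $\E\Pi_k=\frac12\sigma_k^2p_{2k}(0)$, so $\E\Delta_k(1)\sim\frac12\tau_1\sigma^2p_{2k}(0)$. Summing over $k>n$ gives the last claim, since $\tau_1<0$.

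It remains to compute $\E W_n^2$. We use $K$ and $\gamma$ from Lemma~\ref{K}.

\emph{Diagonal terms.} In the expansion of $\E\bar\Pi_k^2$, the terms involving three or four clusters, and those from the centering, total $O(k^{-2})$. By \eqref{rho},
\[
\E\bar\Pi_k^2=\frac{\sigma_k^2}2\sum_{x,y}\varrho(x,y)^2+O(k^{-2})=\frac{\sigma_k^2\sigma^4}2\sum_{s,s'=1}^{k-1}K(s+s',s+s',2k-s-s')+O(k^{-3/2}).
\]
Apply Lemma~\ref{K} and compare the sum with an integral; both steps have error $O(k^{-3/2})$. Since $\int_0^1\!\int_0^1((s+s')(4-s-s'))^{-3/2}\,ds\,ds'=(\sqrt3-1)/2$,
\begin{equation}\label{diag}
\E(T_k^\Pi)^2=\sigma^6\gamma^2\,\frac{\sqrt3-1}{4k}+O(k^{-17/16}).
\end{equation}

\emph{Off-diagonal terms.} Let $k<l$. Average over the cluster of depth $l$ that does not contain $A_v$, and then over the site of $v\in\cH_k$. With $A$ now denoting generation $k$, this gives
\[
\E[T_k^\Pi T_l^\Pi]=\sigma_l^2\,\E[\bar\Pi_k\langle A,p_{2l-k}\rangle]-\tfrac12\sigma_l^2p_{2l}(0)\,\E[\bar\Pi_kZ_k].
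\]
For any bounded function $\phi$,
\[
\E[\bar\Pi_k\langle A,\phi\rangle]=\sigma_k^2\sum_{x,y}\varrho(x,y)p_k(x)\phi(y)-\tfrac12\sigma_k^2\sigma^2k\,p_{2k}(0)\langle p_k,\phi\rangle+O(k^{-3/2}\|\phi\|_\infty).
\]
For $\phi=1$, the double sum is $(1+\sigma^2(k-1))p_{2k}(0)$. For $\phi=p_{2l-k}$, we have $\langle p_k,\phi\rangle=p_{2l}(0)$. Up to an error $O((kl)^{-3/2})$, the double sum is then
\[
\sigma^2\sum_{s=1}^{k-1}K(k-s,k+s,2l-k+s)\approx\sigma^2\gamma^2\int_0^k\frac{du}{(4kl-u^2)^{3/2}}=\frac{\sigma^2\gamma^2}{4l\sqrt{k(4l-k)}},
\]
where the approximation has an error of the same order. Since $p_{2k}(0)=\gamma(2k)^{-3/2}(1+O(1/k))$, we find
\[
\E[T_k^\Pi T_l^\Pi]=\sigma^6\gamma^2\Bigl(\frac1{4l\sqrt{k(4l-k)}}-\frac3{32\,k^{1/2}l^{3/2}}\Bigr)+O(k^{-9/16}l^{-3/2}).
\]
As $\int_0^1(u(4-u))^{-1/2}du=\pi/3$, the sum over $k<l$ is $\sigma^6\gamma^2(\frac\pi{12}-\frac3{16})/l+O(l^{-17/16})$. Adding twice this to \eqref{diag} gives $\E W_l^2-\E W_{l-1}^2=\theta/l+O(l^{-17/16})$.
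\end{proof}

\subsection{Proofs of Theorem~\ref{t3} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemma~\ref{three}, $\E[\bar M_n(1)\mid Z_n>0]\asymp\sqrt n$, while the limit law is centered. This proves both lower bounds.

For the upper bound, let $h$ be $1$-Lipschitz with $h(0,0)=0$, and put
\[
H(z,y)=\sqrt{n\log n}\;h\bigl(z/n,\,y/\sqrt{n\log n}\bigr).
\]
This function is $1$-Lipschitz in $y$ and $\sqrt{\log n/n}$-Lipschitz in $z$. By Lemma~\ref{root}, it suffices to show that $\E H(Z_n,\bar M_n)$ is within $O(n^{-1/2})$ of $\E H(Z_n,\sqrt{\theta Z_n\log n}\,G\tau)$. We call errors of this order \emph{negligible}.

Put $k=\lfloor n/\log^3n\rfloor$ and $m=n-k$. A variable that vanishes when $Z_m=0$ and has bounded second moment has negligible $L_1$-norm. By Lemmas~\ref{toll}(i) and~\ref{three}, this applies to $\bar M_n-(\tau/\tau_1)D_n(1)$. So we may assume $r=1$ and replace $\bar M_n$ by $D_n$. Lemma~\ref{three} also shows that $V_k=\E D_k^2$ satisfies
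\begin{equation}\label{Vk}
\sqrt{V_k}=|\tau_1|\sqrt{\theta\log n}+O(1).
\end{equation}

\emph{Step 1: normal approximation of the last $k$ generations.} Write $R=R_{k,n}$ and $Y=\E[R\mid\cF_m]$. By \eqref{var}, $\E Y^2\le\E R^2\ls\log\log n$. By Lemma~\ref{ES} and the bound $\E|Z_n-Z_m|\ls\sqrt{k/n}$, we may replace $H(Z_n,D_n)$ by $H(Z_m,Y+D_{k,n})$.

Condition on $\cF_m$, and apply Theorem~\ref{raic} and Lemma~\ref{mom} with $\alpha=7/3$. Replacing $D_{k,n}$ by $\sqrt{Z_mV_k}\,G$ costs
\[
O\bigl(\E Z_m^{1/3}\;\E|D_k|^{7/3}\,V_k^{-2/3}\bigr)=O\bigl(n^{-2/3}k^{1/6}\sqrt{\log n}\bigr),
\]
which is negligible. We are left with $\E\phi(Z_m,Y)$, where $\phi(z,y)=\E H(z,y+\sqrt{zV_k}\,G)$.

\emph{Step 2: expansion in $Y$.} Put $\psi(z)=\partial_y\phi(z,0)$ for $z>0$, and $\psi(0)=0$. Since $|\partial_y^2\phi|\ls(z\log n)^{-1/2}$,
\[
|\phi(z,y)-\phi(z,0)-y\psi(z)|\ls\min\bigl(|y|,\ y^2(z\log n)^{-1/2}\bigr).
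\]
Split according to whether $Z_m$ exceeds $n/\sqrt{\log n}$. By \eqref{gw2} and Cauchy--Schwarz, the expected remainder is $\ls n^{-1/2}(\log n)^{-1/4}\log\log n$, which is negligible.

The term $\E\phi(Z_m,0)$ differs negligibly from the target, by \eqref{Vk} and the bound $\E|\sqrt{Z_n}-\sqrt{Z_m}|\ls\sqrt k\,q_m$. It remains to show that $\E[Y\psi(Z_m)]=\E[R\psi(Z_m)]$ is negligible.

\emph{Step 3: the linear term.} We have $|\psi|\le1$. With $s=\sqrt{zV_k}$,
\[
\psi(z)=s^{-1}\,\E\bigl[G\,(H(z,sG)-H(z,0))\bigr],
\]
so $|\psi'(z)|\ls1/z+(nz)^{-1/2}$ almost everywhere. Hence
\begin{equation}\label{psi}
|\psi(z)-\psi(z')|\ls\min\bigl(1,\ |z-z'|(1/z+1/n)\bigr),\qquad z>0,\ z'\ge0 .
\end{equation}
Splitting at $Z_m=n/\log n$ and using \eqref{gw2} gives
\[
\E(\psi(Z_m)-\psi(Z_n))^2\ls\frac1{n\log n}+\frac{k\log^2n}{n^2}\ls\frac1{n\log n}.
\]
By Cauchy--Schwarz, we may replace $\psi(Z_m)$ by $\psi(Z_n)$.

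Finally, for $v\in\cH_j$, the variable $\bD(v)$ is centered and independent of $Z^{-v}$ given $\cF_{n-j}$. So \eqref{psi}, \eqref{gw1} and Lemma~\ref{toll} give
\begin{align*}
|\E[T_j\psi(Z_n)]|&=\Bigl|\E\sum_{v\in\cH_j}\bD(v)\bigl(\psi(Z_n)-\psi(Z^{-v})\bigr)\Bigr|\\
&\ls\E[|\bD_j|(j+Z_j)]\ \E\sum_{v\in\cH_j}\Bigl(\frac1{j+Z^{-v}}+\frac1n\Bigr)\ls\frac{j^{-1/2}}n .
\end{align*}
The sum over $j\le n$ is $O(n^{-1/2})$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $x_n=n^{-1}\E[\|\bar M_n\|_1\mid Z_n>0]$. By Theorem~\ref{PR}, the distance is at most $x_n+O(\log n/n)$. The function $(z,y)\mapsto\|y-\kappa z\|_1$ is $1$-Lipschitz because $\|\kappa\|_1\le1$, and it vanishes on the support of the limit. So the distance is at least $x_n$. The asymptotics of $x_n$ follow from Theorems~\ref{t1} and~\ref{t3}, since $\E|\sqrt Z\,G|=\sigma/2$ for one-dimensional $G$.
\end{proof}

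\section{Auxiliary estimates}\label{s3}

We begin with the central limit theorem used above.

\begin{theorem}[{\citealp[Section 3]{Raic}}]\label{raic}
Let $Y_1,\dots,Y_N$ be independent centered vectors in $\R^r$ whose sum has identity covariance. If $h$ is $1$-Lipschitz for the Euclidean norm, then
\[
\Bigl|\E h\Bigl(\sum_iY_i\Bigr)-\E h(G)\Bigr|\le\sum_i\E\bigl[|Y_i|^2\min\{4.5,\ (11.1+0.83\log r)|Y_i|\}\bigr].
\]
In particular, the left side is at most $C_r\sum_i\E|Y_i|^\alpha$ for $2\le\alpha\le3$.
\end{theorem}

The next two lemmas control the event that the population is small.

\begin{lemma}
If $\E X^3<\infty$, then for $1\le k\le n$,
\begin{gather}
\E\sum_{v\in\cH_k}\frac1{k+Z^{-v}}\ls\frac1n,\label{gw1}\\
\Prob(0<Z_n\le k)\ls\frac k{n^2},\qquad\E[Z_n^{-3/4};Z_n>0]\ls n^{-7/4}.\label{gw2}
\end{gather}
\end{lemma}

\begin{proof}
Let $g_j$ be the generating function of $Z_j$, with $g=g_1$. For $s\in[0,1)$ put $u_j=1-g_j(s)\le q_j$. Taylor expansion gives
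\[
g'(1-u_j)=1-\sigma^2u_j+O(u_j^2),\qquad u_{j+1}/u_j=1-\tfrac12\sigma^2u_j+O(u_j^2),
\]
and $u_{j+1}/u_j\ge q_1$ by convexity. So $g'(1-u_j)\le(u_{j+1}/u_j)^2(1+Cq_j^2)$. Multiplying over $j<m$ gives $g_m'(s)\ls(u_m/u_0)^2\ls\min(1,(m(1-s))^{-2})$.

The inequality $1-e^{-x}\ge x-x^2/2$ and monotonicity in $\lambda$ show that $1-g_k(e^{-\lambda})\gtrsim\min(\lambda,1/k)$. Hence, for $k\le n/2$,
\[
G(\lambda):=g_{n-k}'(g_k(e^{-\lambda}))\ls\min\bigl(1,\ (n\min(\lambda,1/k))^{-2}\bigr).
\]
The left side of \eqref{gw1} equals $\int_0^\infty e^{-\lambda k}G(\lambda)\,d\lambda\ls1/n$. By convexity,
\[
\Prob(0<Z_n\le k)\le e\bigl(g_n(e^{-1/k})-g_n(0)\bigr)\le e\,q_k\,G(1/k)\ls k/n^2 .
\]
Both bounds are trivial for $k>n/2$. The last bound in \eqref{gw2} follows by summing over dyadic ranges of $Z_n$.
\end{proof}

\begin{lemma}\label{root}
If $\E X^3<\infty$, then for $n\ge2$,
\[
\dw\bigl(\law_n(Z_n/n,\sqrt{Z_n/n}\,G),\ \law(Z,\sqrt Z\,G)\bigr)\ls(\log n/n)^{3/4}.
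\]
\end{lemma}

\begin{proof}
Let $w=\log n/n$. By Theorem~\ref{PR}, we can couple $Z'\sim\law_n(Z_n/n)$ with $Z$ so that $\E|Z'-Z|\ls w$. On the event $Z>\sqrt w$ we have $|\sqrt{Z'}-\sqrt Z|\le w^{-1/4}|Z'-Z|$. The complement has probability $O(\sqrt w)$, and there we use $|\sqrt{Z'}-\sqrt Z|\le|Z'-Z|^{1/2}$ and Cauchy--Schwarz. Both parts contribute $O(w^{3/4})$.
\end{proof}

Finally, we record two random walk estimates. The first is standard \citep[Chapter 2]{LL}:
\begin{equation}\label{shift}
\sum_x|p_s(x+y)-p_s(x)|\ls|y|/\sqrt s,\qquad s\ge1 .
\end{equation}

\begin{lemma}\label{K}
Let $d=3$, $\gamma=(7/(4\pi))^{3/2}$ and $K(a,b,c)=\sum_xp_a(x)p_b(x)p_c(x)$. For $a\ge b\ge c\ge0$ with $b\ge1$,
\[
K(a,b,c)=\gamma^2(ab+bc+ca)^{-3/2}\bigl(1+O(1/b)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\hat p$ be the characteristic function of a step. By Fourier inversion,
\[
K(a,b,c)=(2\pi)^{-6}\iint_{[-\pi,\pi]^6}\hat p(\xi)^a\,\hat p(\eta)^b\,\hat p(\xi+\eta)^c\,d\xi\,d\eta .
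\]
We have $|\hat p(\xi)|\le e^{-\delta|\xi|^2}$ on $[-\pi,\pi]^3$ for some $\delta>0$, and $\log\hat p(\xi)=-|\xi|^2/7+O(|\xi|^4)$ near zero. The corresponding Gaussian integral over $\R^6$ is the main term, which has order $(ab)^{-3/2}$. Apart from an exponentially small relative error, the difference is at most a multiple of
\[
\iint e^{-\delta'(a|\xi|^2+b|\eta|^2)}\bigl(a|\xi|^4+b|\eta|^4\bigr)\,d\xi\,d\eta\ls(ab)^{-3/2}/b
\]
for some $\delta'>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bai, Chen and Lin(2026)]{BCL}
T.~Bai, X.~Chen and S.~Lin (2026). Critical branching random walks on $\mathbb Z^2$: local survival probabilities and Yaglom limit theorems. arXiv:2609.15538.

\bibitem[Bai and Hu(2025)]{BH}
T.~Bai and Y.~Hu (2025). A central limit theorem for the range of random walk indexed by an infinite tree. arXiv:2511.17101.

\bibitem[Boucheron, Lugosi and Massart(2013)]{BLM}
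S.~Boucheron, G.~Lugosi and P.~Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Jain and Pruitt(1971)]{JP}
N.~C. Jain and W.~E. Pruitt (1971). The range of transient random walk. \emph{J. Analyse Math.} 24, 369--393.

\bibitem[Janson(2016)]{Janson}
S.~Janson (2016). Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees. \emph{Random Structures Algorithms} 48, 57--101.

\bibitem[Lalley and Zheng(2011)]{LZ}
S.~P. Lalley and X.~Zheng (2011). Occupation statistics of critical branching random walks in two or higher dimensions. \emph{Ann. Probab.} 39, 327--368.

\bibitem[Lawler and Limic(2010)]{LL}
G.~F. Lawler and V.~Limic (2010). \emph{Random Walk: A Modern Introduction}. Cambridge University Press.

\bibitem[Le Gall(1986)]{LeGall}
J.-F. Le Gall (1986). Propri\'et\'es d'intersection des marches al\'eatoires.~I. \emph{Comm. Math. Phys.} 104, 471--507.

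\bibitem[Lyons, Pemantle and Peres(1995)]{LPP}
R.~Lyons, R.~Pemantle and Y.~Peres (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23, 1125--1138.

\bibitem[Pek\"oz and R\"ollin(2011)]{PR}
E.~A. Pek\"oz and A.~R\"ollin (2011). New rates for exponential approximation and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} 39, 587--608.

\bibitem[Pek\"oz, R\"ollin and Ross(2020)]{PRR}
E.~A. Pek\"oz, A.~R\"ollin and N.~Ross (2020). Exponential and Laplace approximation for occupation statistics of branching random walk. \emph{Electron. J. Probab.} 25, no.~55, 1--22. arXiv:1909.01617.

\bibitem[Rai\v{c}(2018)]{Raic}
M.~Rai\v{c} (2018). A multivariate central limit theorem for Lipschitz and smooth test functions. arXiv:1812.08268.

\bibitem[Yaglom(1947)]{Yaglom}
A.~M. Yaglom (1947). Certain limit theorems of the theory of branching random processes. \emph{Doklady Akad. Nauk SSSR} 56, 795--798.

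\end{thebibliography}

\end{document}
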